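\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\begin{document}

\title{Finite and infinite particle creation in $d+1$ dimensions compact in space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the massive particle creation between the instantaneous vacua of any two Cauchy surfaces of a smooth $d+1$ dimensional spacetime compact in space. The Bogolubov coefficient falls off either with an exact integer power or faster than every power. For $d=1$ the total number of particles is always finite. Unless an open set of light rays refocuses between the surfaces, it is finite in general if and only if the first $\lfloor d/2\rfloor$ normal derivatives of the spatial metric vanish on both. For $d=2,3$ we give a necessary and sufficient condition which includes refocusing. In the model of Lamb and Capri the spectrum is an inverse eighth power, contrary to their claim of rapid decrease, and the total number tends to a limit which we calculate.
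\end{abstract}

\section{Introduction}

There is a long-standing interest in attaching a notion of particle to a single instant in a curved spacetime \cite{AM,CR,MS}. One picks a spacelike surface, diagonalizes the spatial part of the wave operator on it, and takes the ground state as the vacuum. Two surfaces give two vacua, and their representations are unitarily equivalent exactly when one contains finitely many particles of the other \cite{Shale}. Lamb and Capri \cite{LC} found this number to be finite for two geodesic circles in a $1+1$ dimensional model. They argued that the Bogolubov coefficient decreases faster than every power of the momenta, raised the possibility of a thermal spectrum, and attributed the finiteness to the finite volume of space. With Kobayashi they reached similar conclusions in $3+1$ de Sitter space \cite{LCK}. It was known from homogeneous models, however, that diagonalizing the Hamiltonian can give infinitely many particles in a finite volume \cite{Fulling,Kodama}.

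Much has since been learned without assuming symmetry. Helfer \cite{Helfer} calculated the first correction, linear in the extrinsic curvature, by which a Hadamard vacuum differs from an instantaneous one. Junker \cite{Junker} constructed Hadamard states by factorizing the wave operator, and Junker and Schrohe \cite{JS} gave sufficient conditions for a state to be equivalent to them. Torre and Varadarajan \cite{TV1,TV2} asked whether evolution between arbitrary embeddings is unitary on one fixed Fock space. In flat spacetime they found that it is for $d=1$ and in general is not for $d>1$. Agullo and Ashtekar \cite{AA} recovered unitarity by letting the representation depend on time. As far as we know, none of this work decides whether the instantaneous vacua of two given surfaces are equivalent to each other. Comparing each with a Hadamard state is not enough, since both comparisons can fail while the two vacua are equivalent.

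Our aim here is to answer this question and to find the spectrum. For every pair of surfaces we show that there is an exponent $p$, a positive integer or $\infty$, such that the number of particles with energy between $\Lambda$ and $2\Lambda$ is of exact order $\Lambda^{d-2p}$. The exponent and the coefficient of this power are given by the first nonvanishing normal derivative of the spatial metric and by the redshift of light between the surfaces. The only exception occurs when light rays which leave one surface in opposite directions meet again on the other. The contributions of the two surfaces can then cancel, and we find exactly when the leading ones do. This settles finiteness for all pairs of surfaces when $d\le3$, and for all pairs without refocusing in any dimension. The precise statements are Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1} in Sec.~\ref{total}.

We use the factorization of \cite{Junker,JS,GW} and the standard calculus of pseudodifferential and Fourier integral operators \cite{Duis,Horm,Zworski}. The principle that the fixed points of a canonical transformation control averaged matrix elements is taken from the local Weyl law for such operators \cite{Zelditch}. We derive the version which we need.

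\section{The Model}
\label{model}

Consider a real field obeying $(\Box+m^2)\phi=0$, with $m>0$, on a smooth connected globally hyperbolic spacetime of dimension $d+1\ge2$ with compact Cauchy surfaces. Let $\Sigma_1$ and $\Sigma_2$ be any two smooth spacelike Cauchy surfaces. They may intersect. Near either one, the normal geodesics give coordinates in which
\begin{equation}
ds^2=dt^2-h_{ij}(t,x)\,dx^idx^j ,
\end{equation}
with $t=0$ on the surface and $t$ increasing to the future. We write $h^{(j)}=\partial_t^jh|_{t=0}$, so that $K=\frac12h^{(1)}$ is the extrinsic curvature. Traces and norms are taken with $h$, and $\hat\xi$ is the unit vector along a covector $\xi$.

Let $k$ be the least positive integer for which $h^{(k)}$ fails to vanish identically on at least one of the two surfaces. Put $k=\infty$ if there is none, and define
\begin{equation}
p_0=k\quad(d\ge2),\qquad p_0=k+2\quad(d=1).
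\end{equation}
For $k<\infty$ we introduce on each surface the function
\begin{equation}
\gamma(x,\xi)=\frac{\tr h^{(k)}-h^{(k)}(\hat\xi,\hat\xi)}{2^{k+2}|\xi|^{k}}\quad(d\ge2),
\qquad
\gamma(x,\xi)=\frac{m^2\tr h^{(k)}}{2^{k+2}|\xi|^{k+2}}\quad(d=1).
\label{gamma}
\end{equation}
It is even in $\xi$ and homogeneous of degree $-p_0$. It vanishes for all $\xi$ at a point only if $h^{(k)}=0$ there. Indeed, for $d\ge2$ its vanishing means $h^{(k)}=(\tr h^{(k)})h$, and taking the trace gives $\tr h^{(k)}=0$. Thus $\gamma_1$ and $\gamma_2$, the functions on $\Sigma_1$ and $\Sigma_2$, are not both identically zero.

We also need the light rays. A point $z=(y,\eta)$ of $T^*\Sigma_2\setminus0$ determines the ray through $y$ whose wave vector and frequency, as measured by the normal observer, are $\eta$ and $|\eta|$. This ray crosses $\Sigma_1$ at a point $x$ with some wave vector $\xi$. The map
\begin{equation}
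\psi(y,\eta)=(x,\xi)
\end{equation}
is a homogeneous canonical transformation. Writing $-z=(y,-\eta)$, we define the \emph{refocusing set}
\begin{equation}
F=\{z:\ \psi(-z)=-\psi(z)\}.
\end{equation}
It describes pairs of rays which cross both surfaces at common points with opposite wave vectors. It is a closed cone, with interior $F^\circ$ and boundary $\partial F$.

Refocusing is exceptional. Fix $\Sigma_1$ and let $\Sigma_2$ run through a smooth foliation by spacelike Cauchy surfaces. Then \emph{$F$ has measure zero for all but countably many leaves}. To see this, note that two distinct null geodesics meet only finitely often between two given leaves. Otherwise, near an accumulation point, they would join the same two points inside a convex neighbourhood and would coincide. Now suppose that $\psi(F)$ had positive measure in the unit cosphere bundle of $\Sigma_1$ for uncountably many leaves. The measure would then exceed a fixed positive number for infinitely many leaves in a compact interval. The bundle has finite measure, so some $(x,\xi)$ would lie in infinitely many of these sets. The rays $(x,\xi)$ and $(x,-\xi)$ would meet on all the corresponding leaves, which is impossible.

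\section{Modes and Initial Conditions}

Near either surface the field equation reads
\begin{equation}
\partial_t^2\phi+r\,\partial_t\phi+\omega_t^2\phi=0,\qquad
r=\tfrac12\tr\partial_th,\qquad \omega_t=(-\nabla^2_{h(t)}+m^2)^{1/2}.
\end{equation}
Let $A_n$ be a real orthonormal basis of eigenfunctions of $\omega=\omega_{t=0}$, with eigenvalues $\omega_n$. As in \cite{CR,LC}, the positive frequency modes are fixed by
\begin{equation}
\phi_n^+|_{t=0}=\frac{A_n}{\sqrt{2\omega_n}},\qquad
\partial_t\phi_n^+|_{t=0}=-i\omega_n\phi_n^+|_{t=0}.
\end{equation}
The positive and negative frequency amplitudes of a complex solution are then
\begin{equation}
a=\frac{\omega^{1/2}\phi+i\omega^{-1/2}\partial_t\phi}{\sqrt2},\qquad
b=\frac{\omega^{1/2}\phi-i\omega^{-1/2}\partial_t\phi}{\sqrt2},
\label{ab}
\end{equation}
evaluated at $t=0$. The charge $\|a\|^2-\|b\|^2$ is the same on every Cauchy surface.

In what follows $\Psi^l$ denotes the classical pseudodifferential operators of order $l$. The sign $\equiv$ means equality up to an operator with a smooth kernel, and the inverse of an elliptic operator means a parametrix. The operator $\bar X$ has the complex conjugate of the kernel of $X$.

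To follow the modes to another surface we need the initial conditions which keep high frequencies positive as they propagate. We look for $B=\omega_t+\delta$, with $\delta(t)\in\Psi^0$, such that
\begin{equation}
\partial_t^2+r\partial_t+\omega_t^2\equiv(\partial_t+r-iB)(\partial_t+iB).
\label{factor}
\end{equation}
Multiplying out gives the condition
\begin{equation}
\omega_t\delta+\delta\omega_t+\delta^2+i\dot\delta+ir\delta\equiv-iS,\qquad S=\dot\omega_t+r\omega_t .
\end{equation}
Let $\delta_j$ be the part of degree $-j$ of the local symbol of $\delta$, and let $S_l$ be the part of degree $l$ of the symbol of $S$. Then
\begin{equation}
2|\xi|\delta_0=-iS_1,\qquad 2|\xi|\delta_{j+1}=-i\dot\delta_j-iS_{-j}+T_j .
\label{rec}
\end{equation}
Every term of $T_j$ contains as a factor one of $\delta_0,\dots,\delta_j$, possibly differentiated in $x$ and $\xi$ but not in $t$. These equations determine all the $\delta_j$, and asymptotic summation gives $B$.

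Let $\mathcal N^+$ be the half of the null cone which contains the covectors $(-|\xi|,\xi)$, and let $\mathcal N^-$ be the other half. The factorization has the following well-known consequence \cite{Junker,GW}: a distributional solution has its wave front set in $\mathcal N^+$ if and only if $v=(\partial_t+iB)\phi$ is smooth at $t=0$. The reason is that $v$ solves, up to smooth terms, a first order hyperbolic equation with characteristics in $\mathcal N^-$. If $v$ is smooth initially it stays smooth, so the singularities of $\phi$ lie in $\mathcal N^+$ near the surface, and by propagation everywhere. Conversely, if they lie in $\mathcal N^+$, the singularities of $v$ lie in both halves of the cone, and $v$ is smooth. In terms of (\ref{ab}),
\begin{equation}
\mathrm{WF}(\phi)\subset\mathcal N^+\iff b-Ca\ \hbox{is smooth},\qquad
C=-\omega^{1/2}(\omega+B)^{-1}\delta\,\omega^{-1/2}\big|_{t=0}.
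\label{C}
\end{equation}

We now calculate the leading symbol of $C$. Since $h(t)=h(0)+O(t^k)$, every $S_l$ is $O(t^{k-1})$. Also $\partial_t|\xi|=-\frac12\dot h(\hat\xi,\hat\xi)|\xi|$, so
\begin{equation}
\delta_0=-\frac i4\left(\tr\dot h-\dot h(\hat\xi,\hat\xi)\right).
\end{equation}
Induction on (\ref{rec}) shows that for $0\le j\le k-1$
\begin{equation}
\delta_j=\left(\frac{-i}{2|\xi|}\right)^j\partial_t^j\delta_0+O(t^{k-j}).
\label{ind}
\end{equation}
Indeed, if this holds up to $j$, then $\delta_0,\dots,\delta_j$ are $O(t^{k-1-j})$. So are $T_j$ and $S_{-j}$, which therefore only contribute to the error term in $\delta_{j+1}$. At $t=0$ we conclude that $\delta_j=0$ for $j<k-1$, and that for $d\ge2$
\begin{equation}
-\frac{\delta_{k-1}}{2|\xi|}=-(-i)^k\gamma .
\end{equation}

For $d=1$ the function $\delta_0$ vanishes identically and we must go further. Write $h=R^2dx^2$ and $\Omega=R^{-1}|\partial_x|$. On a circle the sign of $-i\partial_x$ commutes with multiplication operators up to smooth kernels, so $\Omega^2\equiv-\nabla^2$. Hence $\omega_t-\Omega-\frac12m^2\Omega^{-1}\in\Psi^{-3}$. Since $\dot\Omega+r\Omega=0$, the operator $S$ has order $-1$, with $S_{-1}=m^2r/|\xi|$. Thus
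\begin{equation}
\delta_0=\delta_1=0,\qquad \delta_2=-\frac{im^2\tr\dot h}{4|\xi|^2},
\end{equation}
and (\ref{ind}) holds with $\delta_{j+2}$ and $\delta_2$ in place of $\delta_j$ and $\delta_0$. In every dimension, therefore,
\begin{equation}
C\in\Psi^{-p_0},\qquad\hbox{with symbol }-(-i)^k\gamma\hbox{ in degree }-p_0 .
\label{Csym}
\end{equation}
If $k=\infty$, then $C\equiv0$. For $k=1$ and $d=3$, (\ref{Csym}) is equivalent to Helfer's formula \cite{Helfer}.

\section{Particle Creation}

The amplitudes of one solution on the two surfaces are related by the Bogolubov transformation
\begin{equation}
a_2=\alpha a_1+\beta b_1,\qquad b_2=\bar\beta a_1+\bar\alpha b_1 .
\end{equation}
In the vacuum of $\Sigma_1$, the mean occupation of the mode $n$ of $\Sigma_2$ and the total number of particles are
\begin{equation}
N_n=\sum_s|\beta(n,s)|^2,\qquad N=\sum_nN_n=\|\beta\|_{\HS}^2 .
\end{equation}
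From now on $\omega$ and $\omega_n$ refer to $\Sigma_2$.

The solution of the Cauchy problem is given by Fourier integral operators whose canonical relation consists of the null geodesics (\cite{Duis}, Sec.~5.1). This relation has two disjoint parts, one over $\mathcal N^+$ and one over $\mathcal N^-$. It follows that $\alpha$ and $\beta$ are sums of two Fourier integral operators of order zero, and are bounded on all Sobolev spaces.

Now take any distribution $a_1$ and put $b_1=C_1a_1$. By (\ref{C}) the solution has no singularities in $\mathcal N^-$. The part of the solution operator over $\mathcal N^-$ thus maps distributions to smooth functions, and by the closed graph theorem it has a smooth kernel. Restricting to $\Sigma_2$, we find that
\begin{equation}
U=\alpha+\beta C_1
\end{equation}
is a Fourier integral operator of order zero with the single canonical transformation $\psi^{-1}$. Applying (\ref{C}) on $\Sigma_2$ gives in the same way
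\begin{equation}
\bar\beta+\bar\alpha C_1\equiv C_2U .
\label{match}
\end{equation}
Conservation of charge then reads $U^*(1-C_2^*C_2)U\equiv1-C_1^*C_1$. By Egorov's theorem $U^*U-1\in\Psi^{-2}$. Hence $U$ is elliptic, and $UU^*-1\in\Psi^{-2}$ as well.

We take the complex conjugate of (\ref{match}) and eliminate $\alpha$, which gives
\begin{equation}
\beta(1-C_1\bar C_1)\equiv\bar C_2\bar U-U\bar C_1 .
\end{equation}
This can be written as
\begin{equation}
\beta\equiv(E-DW)G,
\label{form}
\end{equation}
where
\begin{equation}
E=\bar C_2,\qquad D=U\bar C_1U^{-1},\qquad W=U\bar U^{-1},\qquad G=\bar U(1-C_1\bar C_1)^{-1}.
\end{equation}
The operators $E$ and $D$ belong to $\Psi^{-p_0}$ on $\Sigma_2$. By (\ref{Csym}), Egorov's theorem and the evenness of $\gamma$, their symbols of that degree are
\begin{equation}
\sigma_E=-i^k\gamma_2,\qquad \sigma_D=-i^k\,\gamma_1\circ\psi .
\label{symbols}
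\end{equation}
The operators $W$ and $G$ are elliptic Fourier integral operators of order zero, with $WW^*-1$ and $GG^*-1$ in $\Psi^{-2}$.

Complex conjugation reverses wave vectors, so the canonical transformation of $W$ is
\begin{equation}
\kappa(z)=\psi^{-1}(-\psi(-z)).
\end{equation}
Its set of fixed points is precisely $F$. On $F^\circ$ the operator $W$ is therefore microlocally pseudodifferential. We denote its principal symbol there by $w$. It satisfies $|w|=1$, and it is the phase which the refocusing pair of rays acquires in geometrical optics.

\section{Total number of particles created}
\label{total}

Suppose that (\ref{form}) holds with some $E,D\in\Psi^{-l}$, whose symbols of degree $-l$ are $\sigma_E$ and $\sigma_D$. We know this for $l=p_0$. Away from $\partial F$ define
\begin{equation}
\rho=\begin{cases}|\sigma_E|^2+|\sigma_D|^2&\hbox{outside }F,\\ |\sigma_E-w\sigma_D|^2&\hbox{on }F^\circ.\end{cases}
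\label{rho}
\end{equation}
We show first that $l$ can be increased by one if $\rho$ vanishes, and then that $\rho$ is the density of created particles in phase space.

Assume that $\rho=0$ wherever it is defined. Then $\sigma_E$ and $\sigma_D$ vanish outside $F$, so they are supported in the closure $Z$ of $F^\circ$. At each point of $Z$ the map $\kappa$ has a fixed point, and by continuity its differential is the identity. Near such a point it has a generating function $\Phi(y,\eta)$, homogeneous of degree one in $\eta$, with
\begin{equation}
\kappa(\partial_\eta\Phi,\eta)=(y,\partial_y\Phi).
\end{equation}
Apply a microlocal partition of unity. Up to a Fourier integral operator of order $-l-1$ associated with $\kappa$, the product $DW$ is a finite sum of operators with kernels
\begin{equation}
(2\pi)^{-d}\int e^{i(\Phi(y,\eta)-y'\cdot\eta)}u(y,\eta)\,d\eta .
\label{kernel}
\end{equation}
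Here $u$ is homogeneous of degree $-l$ for large $\eta$, and it vanishes unless $(y,\partial_y\Phi)\in Z$. Wherever $u\ne0$ we thus have a fixed point of $\kappa$. There $\partial_\eta\Phi=y$, and Euler's identity gives $\Phi=\eta\cdot\partial_\eta\Phi=y\cdot\eta$. Replacing $\Phi$ by $y\cdot\eta$ in (\ref{kernel}) does not change the integrand, so these operators are pseudodifferential. Since $W$ is elliptic, we obtain
\begin{equation}
DW\equiv D_0+D'W,\qquad D_0\in\Psi^{-l},\quad D'\in\Psi^{-l-1}.
\end{equation}
The principal symbol of $D_0$ is $w\sigma_D$ on $F^\circ$ and zero outside $F$. It agrees with $\sigma_E$ on the dense complement of $\partial F$, so $E-D_0\in\Psi^{-l-1}$. Hence (\ref{form}) holds with $l+1$ in place of $l$. Note that no regularity of $\partial F$ was needed.

To count particles, let $q$ be smooth with compact support in $T^*\Sigma_2\setminus0$, and let $Q$ be a quantization of $q(y,\eta/\Lambda)$. For $q=f(|\eta|)$ we may take $Q=f(\omega/\Lambda)$. We use two standard facts \cite{Zworski}. First, if $Y\in\Psi^{-l}$ has principal symbol $\sigma_Y$, then
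\begin{equation}
\lim_{\Lambda\to\infty}\Lambda^{2l-d}\|QY\|_{\HS}^2=(2\pi)^{-d}\int|q\,\sigma_Y|^2\,dy\,d\eta .
\label{hs}
\end{equation}
Second, if $X$ is a Fourier integral operator whose canonical transformation moves the support of $q$ off itself, then the trace norm of $QXQ^*$ is $O(\Lambda^{-\infty})$.

Multiplying $Y$ on the right by $G$ or $WG$ does not change the limit (\ref{hs}), because $GG^*-1$ and $WGG^*W^*-1$ have negative order. Let $q$ be supported near a point outside $F$, so that $\kappa$ moves its support off itself. Then
\begin{equation}
\|Q\beta\|^2_{\HS}=\|QEG\|^2_{\HS}+\|QDWG\|^2_{\HS}-2\,\mathrm{Re}\Tr\left(QDWGG^*E^*Q^*\right)+O(\Lambda^{-\infty}),
\end{equation}
and the trace is negligible by the second fact. If instead $q$ is supported in $F^\circ$, then $E-DW$ is pseudodifferential on that support, with symbol $\sigma_E-w\sigma_D$. In both cases
\begin{equation}
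\lim_{\Lambda\to\infty}\Lambda^{2l-d}\|Q\beta\|_{\HS}^2=(2\pi)^{-d}\int|q|^2\rho\,dy\,d\eta .
\label{density}
\end{equation}

If $\partial F$ has measure zero, (\ref{density}) holds for every $q$. To prove this, choose real smooth functions with $\sum_{j\ge0}q_j^2=1$ on the support of $q$, a finite sum. Let $q_0$ be supported in a neighbourhood of $\partial F$ of measure at most $\epsilon$, and let each other $q_j$ be of one of the two kinds just treated. If $Q_j$ quantizes $qq_j$, the symbol calculus gives
\begin{equation}
\|Q\beta\|^2_{\HS}=\sum_j\|Q_j\beta\|^2_{\HS}+O(\Lambda^{d-2l-1}).
\end{equation}
By (\ref{hs}) and the triangle inequality, the term $j=0$ contributes $O(\epsilon)$ to the limit. Letting $\epsilon\to0$ gives the assertion.

We can now define the exponent. Start at $l=p_0$ and increase $l$ for as long as $\rho$ vanishes. If this never stops, or if $k=\infty$, then $\beta$ has a smooth kernel and we put $p=\infty$. Otherwise let $p$ be the value of $l$ at which it stops.

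Suppose that $p<\infty$, and let $\Pi$ be the spectral projection of $\omega$ on $[\Lambda,2\Lambda]$. Its rank is at most $c_1\Lambda^d$ by Weyl's law. Since $\omega^p\beta$ is bounded, $\|\Pi\beta\|\le c_2\Lambda^{-p}$, and so $\|\Pi\beta\|_{\HS}^2\le c_1c_2^2\Lambda^{d-2p}$. For a lower bound choose $q$ supported in $1<|\eta|<2$, near a point at which $\rho>0$. Then $Q$ is uniformly bounded and $Q=Q\Pi+O(\Lambda^{-\infty})$, so (\ref{density}) gives
\begin{equation}
\|\Pi\beta\|^2_{\HS}\ge c_3\Lambda^{d-2p}
\end{equation}
for large $\Lambda$, with $c_3>0$.

The same estimates determine the singular values $\mu_1\ge\mu_2\ge\dots$ of $\beta$, which do not depend on a choice of modes. Boundedness of $\omega^p\beta$ and Weyl's law give $\mu_j=O(j^{-p/d})$. On the other hand, $\Pi\beta$ has at most $c_1\Lambda^d$ nonzero singular values, and its $j$th one is at most $\mu_j$. Therefore
\begin{equation}
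c_3\Lambda^{d-2p}\le j\,c_2^2\Lambda^{-2p}+c_1\Lambda^d\mu_j^2 .
\end{equation}
Choosing $\Lambda^d=2jc_2^2/c_3$ bounds $\mu_j$ below by a multiple of $j^{-p/d}$. Writing $\asymp$ for upper and lower bounds with positive constants, we have proved the following.

\begin{theorem}\label{T1}
For any two smooth spacelike compact Cauchy surfaces there is an exponent $p\ge p_0$, an integer or $\infty$, with these properties. If $p=\infty$, then $\beta(n,s)$ decreases faster than every power of the two frequencies. If $p<\infty$, then for large $\Lambda$ and $j$
\begin{equation}
\sum_{\Lambda\le\omega_n\le2\Lambda}N_n\asymp\Lambda^{d-2p},\qquad \mu_j\asymp j^{-p/d}.
\end{equation}
Consequently $\sum_n\omega_n^{\,v}N_n$ is finite if and only if $v<2p-d$. In particular $N$ is finite if and only if $2p>d$.
\end{theorem}

At the first step, $l=p_0$, the function $\rho$ is given by (\ref{symbols}). If $F^\circ$ is empty, it equals $\gamma_2^2+(\gamma_1\circ\psi)^2$ on a dense set and cannot vanish identically. If $\partial F$ has measure zero, we may put $Q=f(\omega/\Lambda)$ in (\ref{density}) and let $f(u)^2$ approximate, from above and from below, the function equal to $u^{2p_0-d}$ on $[1,c]$ and zero elsewhere. This proves the second result.

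\begin{theorem}\label{T2}
Let $k<\infty$. Then $p>p_0$ if and only if
\begin{equation}
\gamma_2=\gamma_1\circ\psi=0\ \hbox{ outside }F,\qquad \gamma_2=w\,\gamma_1\circ\psi\ \hbox{ on }F^\circ .
\label{cancel}
\end{equation}
In particular $p=p_0$ whenever $F^\circ$ is empty. If $\partial F$ has measure zero, then for every $c>1$
\begin{equation}
\lim_{\Lambda\to\infty}\sum_{\Lambda\le\omega_n\le c\Lambda}\omega_n^{2p_0-d}N_n=I\ln c,\qquad
I=(2\pi)^{-d}\int_{|\eta|=1}\rho ,
\label{spectrum}
\end{equation}
where $\rho=\gamma_2^2+(\gamma_1\circ\psi)^2$ outside $F$ and $\rho=|\gamma_2-w\,\gamma_1\circ\psi|^2$ on $F^\circ$. The integral is over the unit cosphere bundle of $\Sigma_2$, with the product of the volume and solid angle measures.
\end{theorem}

For $d=1$ we have $p\ge3$. For $d=2,3$ the condition $2p>d$ means $p\ge2$, so only the first step is involved. When $d\ge2$ and $p=k$, it means $k>\lfloor d/2\rfloor$. The criteria for finiteness follow.

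\begin{corollary}\label{C1}
(i) For $d=1$ the number and the energy of the created particles are finite for all pairs of surfaces.

(ii) For $d=2,3$ put $\theta=(\tr K-K(\hat\xi,\hat\xi))/|\xi|$ on each surface. Then $N<\infty$ if and only if $\theta_2=\theta_1\circ\psi=0$ outside $F$ and $\theta_2=w\,\theta_1\circ\psi$ on $F^\circ$.

(iii) For any $d$, if $F^\circ$ is empty, then $N<\infty$ if and only if $h^{(j)}=0$ on both surfaces for $1\le j\le\lfloor d/2\rfloor$.
\end{corollary}

By Sec.~\ref{model}, the hypothesis of (iii) holds for all but countably many leaves of any foliation. For $d=2,3$ the condition in (iii) says that both surfaces are totally geodesic.

Neither the refocusing set nor the phase $w$ can be left out of (ii). Consider the Einstein static universe $\mathbb R\times S^d$ of unit radius, with the isometry $\iota(t,x)=(t+\pi,-x)$. Let $\Sigma_1$ be arbitrary, let $\Sigma_2=\iota\Sigma_1$, and identify the two surfaces through $\iota$. This isometry maps every null geodesic to itself and preserves its wave vector. So $\psi$ is the identity, $F$ is the whole phase space, and $\theta_2=\theta_1\circ\psi$. A static mode of angular momentum $L$ has frequency $L+\frac12(d-1)+O(L^{-1})$, and composition with $\iota$ multiplies it by $e^{-i\pi(d-1)/2}+O(L^{-1})$. Up to smooth terms these modes span the solutions with singularities in $\mathcal N^+$. The principal symbol of $U$ is therefore $e^{-i\pi(d-1)/2}$, and
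\begin{equation}
w=(-1)^{d-1}.
\end{equation}
In $3+1$ dimensions the particle creation is thus finite however $\Sigma_1$ is curved. In $2+1$ dimensions it is infinite unless $\Sigma_1$ is totally geodesic.

\section{De Sitter space}

The preferred coordinates of \cite{LC} cover two-dimensional de Sitter space of radius $2/\lambda$, and the two surfaces are geodesic circles related by a boost of rapidity $\tau>0$. We set the radius equal to one and allow any $d$. The spacetime is then the unit hyperboloid in $d+2$ dimensional Minkowski space. The surfaces are its sections by hyperplanes through the origin, whose unit timelike normals have scalar product $\cosh\tau$. Near each surface $h=\cosh^2t\,d\Omega_d^2$, so $k=2$ and $h^{(2)}=2h$. Hence
\begin{equation}
\gamma=\frac{g}{|\xi|^{p_0}},\qquad
(g,p_0)=\left(\frac{m^2}{8},4\right)\quad(d=1),\qquad
(g,p_0)=\left(\frac{d-1}{8},2\right)\quad(d\ge2).
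\end{equation}

Null geodesics are straight lines of the ambient space, and two distinct ones cannot meet twice. So $F$ lies over $\Sigma_1\cap\Sigma_2$, it has measure zero, and $p=p_0$. The frequency of a ray on either surface is the scalar product of its constant null tangent with the normal of the hyperplane. This gives $|\xi|=|\eta|(\cosh\tau-\sinh\tau\cos\vartheta)$, where $\vartheta$ is the angle between $\hat\eta$ and the direction of the boost. As $(y,\eta)$ ranges over the unit cosphere bundle, $\hat\eta$ is uniformly distributed over $S^d$. Therefore
\begin{equation}
I=\frac{|S^d|\,|S^{d-1}|}{(2\pi)^d}\,g^2\left[1+\left\langle(\cosh\tau-\sinh\tau\cos\vartheta)^{-2p}\right\rangle_{S^d}\right].
\end{equation}
For $d=1$ the average is the Legendre polynomial $P_7(\cosh\tau)$, by Laplace's integral. For $d=3$ it is $\cosh\tau$, and for $d=4$ it is $1$. Summing (\ref{spectrum}) over successive octaves we find
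\begin{align}
d=1:&\qquad\sum_{\omega_n\le\Lambda}\omega_n^7N_n\sim\frac{m^4}{32}\left[1+P_7(\cosh\tau)\right]\ln\Lambda,\label{seven}\\
d=3:&\qquad\sum_{\omega_n\le\Lambda}\omega_nN_n\sim\frac{1+\cosh\tau}{16}\ln\Lambda,\\
d=4:&\qquad\sum_{\omega_n\le\Lambda}N_n\sim\frac{3}{32}\ln\Lambda .
\end{align}
The total number is finite exactly for $d\le3$, and the total energy exactly for $d\le2$.

This confirms the finiteness found in \cite{LC}. However, (\ref{seven}) shows that $N_n$ decreases on average like $\omega_n^{-8}$, which excludes both rapid decrease and a Planck spectrum. The repeated integration by parts in \cite{LC} requires the phase to have no stationary points, and it has them whenever the ratio of the two momenta equals the redshift of a light ray. For $d\ge2$ the theorems also hold at $m=0$ if the constant mode is assigned any positive frequency, since this changes $\omega$ by a smooth kernel. The rapid decrease asserted for the massless field in \cite{LCK} therefore fails too.

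For $d\le3$ we can also follow $N$ to late times. The de Sitter invariant Euclidean vacuum \cite{Allen} is obtained from the solutions regular on a Euclidean hemisphere. In terms of the polar angle $\chi$ these are
\begin{equation}
\sin^L\!\chi\;{}_2F_1\!\left(L+\Delta_+,L+\Delta_-;L+\tfrac{d+1}2;\sin^2\tfrac\chi2\right),\qquad
\Delta_\pm=\tfrac d2\pm\sqrt{\tfrac{d^2}4-m^2}.
\end{equation}
Its modes obey $\partial_t\phi=-i\nu_L\phi$ on each of our surfaces, where $\nu_L$ is the logarithmic derivative at $\chi=\pi/2$. Gauss's formula for ${}_2F_1$ at argument $\frac12$ gives
\begin{equation}
\nu_L=2\,\frac{\Gamma\!\left(\frac{L+1+\Delta_+}2\right)\Gamma\!\left(\frac{L+1+\Delta_-}2\right)}{\Gamma\!\left(\frac{L+\Delta_+}2\right)\Gamma\!\left(\frac{L+\Delta_-}2\right)},
\qquad\hbox{whereas}\qquad\omega_L=\sqrt{L(L+d-1)+m^2}.
\end{equation}
Let $\zeta$ be the operator with eigenvalues $\frac12\ln(\omega_L/\nu_L)$. These are $O(L^{-2})$ by Stirling's formula, so $\sinh\zeta$ is Hilbert-Schmidt for $d\le3$.

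The Euclidean amplitudes $a_E,b_E$ are defined by (\ref{ab}) with $\nu$ in place of $\omega$, so that $a=\cosh\zeta\,a_E+\sinh\zeta\,b_E$. The boost acts on $a_E$ by a unitary operator $V(\tau)$ and on $b_E$ by $\bar V(\tau)$. Hence, exactly,
\begin{equation}
\beta=\sinh\zeta\;\bar V\cosh\zeta-\cosh\zeta\;V\sinh\zeta ,
\label{exact}
\end{equation}
and $N\le4\|\cosh\zeta\|^2\Tr\sinh^2\zeta$ for all $\tau$.

A de Sitter invariant solution is constant, and so vanishes for $m>0$. The Howe-Moore theorem \cite{HM} states that, in a unitary representation without invariant vectors of a connected noncompact simple Lie group with finite centre, all matrix elements vanish at infinity. Thus $V(\tau)\to0$ weakly. Expand the squared norm of (\ref{exact}), using $\cosh^2\zeta=1+\sinh^2\zeta$. The result is $2\Tr\sinh^2\zeta$ plus terms $\Tr(YV_1Y'V_2)$, where $Y,Y'$ are fixed Hilbert-Schmidt operators and $V_1,V_2$ are among $V$, $\bar V$ and their adjoints. Such a term tends to zero when $Y$ and $Y'$ have finite rank, and then in general by the Cauchy-Schwarz inequality. With $n_L$ the number of spherical harmonics of degree $L$, we arrive at
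\begin{equation}
\lim_{\tau\to\infty}N=\sum_{L=0}^\infty n_L\,\frac{(\omega_L-\nu_L)^2}{2\,\omega_L\nu_L}.
\end{equation}
For the model of \cite{LC}, $n_0=1$ and $n_L=2$ for $L\ge1$.

\section{Conclusions}

A finite spatial volume guarantees finite particle creation between instantaneous vacua only in $1+1$ dimensions. There it does so for every smooth metric and every pair of surfaces. In $2+1$ and $3+1$ dimensions the surfaces must be totally geodesic, unless their extrinsic curvatures cancel along refocusing light rays as described in Corollary \ref{C1}. Without refocusing, every two further dimensions require one more normal derivative of the metric to vanish. Whenever the spectrum is not rapidly decreasing, it follows a power law with an integer exponent $p$.

One case has not been reduced to an explicit geometric condition. For $d\ge4$, a pair of surfaces may refocus an open set of rays and also satisfy (\ref{cancel}). Theorem \ref{T1} still applies, and finiteness is decided by at most $\lfloor d/2\rfloor$ steps of the procedure in Sec.~\ref{total}, but we have not calculated the lower order symbols which enter the later steps.

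\end{document}
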